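\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Osc}{\mathrm{Osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Riemann--Roch, Segre invariants, and osculating spaces]{Riemann--Roch, Segre invariants, and osculating spaces of scrolls over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hitching recovers the Segre invariant $s_1(E)$ of a vector bundle over a curve from the osculating spaces of the scroll $\PP E$. We prove it by a single chain of equivalences, using only a Taylor expansion and the numerical Riemann--Roch formula. The proof needs neither principal parts nor Quot schemes, and is valid in every genus and characteristic. We also recover Hitching's criteria for semistability and cohomological stability, and his theorem on the inflectional loci of general linearly normal scrolls.
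\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $r \ge 2$ and degree $d$ over a smooth projective curve $C$ of genus $g$, and let $\pi \colon S = \PP E \to C$ be the bundle of lines in $E$. Each $M \in \Pic^0(C)$ gives a line bundle $\cL_M := \cO_{\PP E}(1) \otimes \pi^* M$ and a projective model $S \dashrightarrow |\cL_M|^*$. Because these models are linear along the fibres of $\pi$, their $k$th osculating spaces have dimension at most $kr$. One would like to know for which bundles this bound is attained everywhere.

Several works bear on this question. Ionescu and Toma \cite[\S 1]{IT} obtain positivity properties of $\cO_{\PP E}(1)$ from lower bounds on the degrees of rank one quotients of $E^*$. For direct sums of line bundles, Lanteri and Mallavibarrena \cite{LM}, developing an idea of Piene and Sacchiero \cite{PS}, relate the inflection points of a scroll to those of its generating curves. The class of the inflectional locus is computed in \cite{LMP}.

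An answer was given by Hitching \cite{Hit} in terms of the first \textsl{Segre invariant}. If $m(E)$ denotes the largest degree of a line subbundle of $E$, this is
\begin{equation} \label{Segre}
s_1(E) \ = \ d - r \cdot m(E) .
\end{equation}
The purpose of this note is to give a simpler proof of his result \cite[Theorem 5.2]{Hit}.

\vspace{0.2cm}

\noindent \textbf{Theorem \ref{Main}.} \textit{For each integer $k \ge 0$, these conditions on $E$ are equivalent.
\begin{enumerate}
\item[(1)] $s_1(E) > d + r(2g-1+k)$.
\item[(2)] $\dim \Osc^k(S, x; \cL_M) = kr$ whenever $M \in \Pic^0(C)$ and $x \in S$.
\end{enumerate}}

\vspace{0.2cm}

The proof in \cite{Hit} has three stages. Osculating spaces are first described by bundle-valued principal parts, through an explicit computation of the Serre duality pairing \cite[Proposition 3.2]{Hit}. Inflection points are then related to the images of rational maps defined on fibre products of $C$ with Quot schemes \cite[Proposition 4.1]{Hit}. Lastly, the two implications are deduced in turn. The sequel \cite{HitSec} treats secant loci by similar methods.

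We replace the first two stages by a count of sections. If one considers a whole fibre $S|_p$ at once, then maximal osculation says just that certain twists of $E^*$ are generated at $p$. By Riemann--Roch, this says that all sections of certain twists of $E$ vanish at $p$. As $M$ varies, the collection of these twists is independent of $p$; so their sections vanish everywhere, and this is condition (1).

The ingredients are familiar. The local form of a section of $\cL_M$ is that used in \cite[\S 1]{LMP} and \cite[\S 2.2]{Hit}. Subtracting two Riemann--Roch formulas is the classical test for base points; for the case $k = 0$ of $(1) \Rightarrow (2)$, see \cite[Proposition 2]{IT} and \cite[Remark 5.5]{Hit}. Absorbing a multiple of $p$ into $M$ is a device from Hitching's proof of $(2) \Rightarrow (1)$. Our contribution is the fibrewise formulation, in which these ingredients suffice and every step is reversible.

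In \S \ref{SectionOsc} we give the definitions and the one lemma required. The theorem is proved in \S \ref{SectionProof}. The rest of the note concerns applications: stability in \S \ref{SectionStab}, and general scrolls in \S \ref{SectionGeneral}.

\subsection*{Notation} The ground field $\K$ is algebraically closed. Its characteristic is arbitrary except in Corollary \ref{Stab} (a), and any $g \ge 0$ is allowed. (In \cite{Hit}, the characteristic is zero and $g \ge 1$.) We write $K$ for the canonical bundle of $C$. For a bundle $F$ over $C$, we denote its slope by $\mu(F)$, its fibre at $p$ by $F|_p$, and its space of sections by $H^0(F)$. Results of \cite{Hit} are numbered as in the arXiv version.

\section{Osculating spaces and global generation} \label{SectionOsc}

\subsection{Osculating spaces} For $x \in S$ and $k \ge 0$, consider the jet map
\[ j^k_x \colon H^0(S, \cL_M) \ \to \ \cL_M \otimes \cO_S / \cI_x^{k+1} . \]
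The \textsl{osculating space} $\Osc^k(S, x; \cL_M) \subseteq |\cL_M|^*$ is the projectivised image of its transpose. Thus it has dimension $\rank (j^k_x) - 1$, the empty set having dimension $-1$. We write $d^k(\cL_M)$ for this dimension at a general point of $S$. The points where the dimension is smaller form the \textsl{inflectional locus} $\Phi^k(\cL_M)$.

\subsection{Generation at a point} For a bundle $G$ over $C$ and $p \in C$, the evaluation map $H^0(G) \to G|_p$ has rank
\[ \rho_p(G) \ := \ h^0(G) - h^0(G(-p)) . \]
We say that $G$ is \textsl{generated at $p$} if $\rho_p(G) = \rank (G)$. Write down the Riemann--Roch formula
\[ h^0(G) - h^0(K \otimes G^*) \ = \ \deg(G) + (1-g) \, \rank (G) \]
for $G$ and for $G(-p)$, and subtract. The result is
\begin{equation} \label{RR}
\rho_p(G) + \rho_p(K \otimes G^*(p)) \ = \ \rank (G) .
\end{equation}
In particular,
\begin{equation} \label{Test}
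G \text{ is generated at } p \ \iff \ \text{all sections of } K \otimes G^*(p) \text{ vanish at } p .
\end{equation}

\subsection{Osculation along a fibre} We identify $H^0(S, \cL_M)$ with $H^0(E^* \otimes M)$ as usual, by restricting linear forms on $E$ to lines.

\begin{lemma} \label{Fibre}
Fix $p \in C$ and $M \in \Pic^0(C)$, and set $F := E^* \otimes M$. Then $\Osc^k(S, x; \cL_M)$ has dimension $kr$ for all $x \in S|_p$ if and only if $F(-jp)$ is generated at $p$ for $0 \le j \le k$.
\end{lemma}

\begin{proof}
Trivialise $M$ near $p$ and let $z$ be a uniformiser at $p$. Given $x \in S|_p$, choose a local frame $w_1, \ldots, w_r$ of $E$ with $w_1(p)$ spanning $x$. Parametrising nearby lines by $w_1 + u_2 w_2 + \cdots + u_r w_r$ gives local parameters $z, u_2, \ldots, u_r$ on $S$ at $x$. As a section of $\cL_M$, an element $s \in H^0(F)$ has the expansion
\[ f_1(z) + u_2 f_2(z) + \cdots + u_r f_r(z), \quad \text{where } f_i = \langle s, w_i \rangle . \]
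This has no terms of degree at most $k$ exactly when $z^k$ divides every $f_i$ and $z^{k+1}$ divides $f_1$. So $\Ker (j^k_x)$ is the kernel of the linear form
\[ \lambda_x \colon H^0(F(-kp)) \ \to \ \K, \qquad s \ \mapsto \ \langle (z^{-k} s)(p), w_1(p) \rangle . \]
Taking its codimension in $H^0(F)$, we find
\begin{equation} \label{Rank}
\rank (j^k_x) \ = \ \sum_{j=0}^{k-1} \rho_p(F(-jp)) + \rank (\lambda_x) .
\end{equation}
This equals $kr+1$ if and only if $F(-jp)$ is generated at $p$ for $0 \le j < k$ and $\lambda_x \ne 0$. Finally, $\lambda_x \ne 0$ for all $x \in S|_p$ if and only if no line in $E|_p$ is annihilated by all the values $(z^{-k}s)(p)$. This means that these values fill $E^*|_p$; that is, $F(-kp)$ is generated at $p$.
\end{proof}

\section{Segre invariant and maximal osculation} \label{SectionSegre}

\subsection{The main theorem} \label{SectionProof} We include the third condition of \cite[Theorem 5.2]{Hit}.

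\begin{theorem} \label{Main}
Let $E \to C$ have rank $r$ and degree $d$. For each integer $k \ge 0$, these conditions are equivalent.
\begin{enumerate}
\item[(1)] $s_1(E) > d + r(2g-1+k)$.
\item[(2)] $\dim \Osc^k(S, x; \cL_M) = kr$ whenever $M \in \Pic^0(C)$ and $x \in S$.
\item[(3)] $d^k(\cL_M) = kr$ and $\Phi^k(\cL_M) = \emptyset$ whenever $M \in \Pic^0(C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) is a restatement of (2). By Lemma \ref{Fibre}, and by (\ref{Test}) with $G = E^* \otimes M(-jp)$, condition (2) is equivalent to:
\begin{quote}
For $0 \le j \le k$, all $p \in C$ and all $M \in \Pic^0(C)$, every section of $E \otimes K M^{-1}((j+1)p)$ vanishes at $p$.
\end{quote}
With $j$ and $p$ fixed, $K M^{-1}((j+1)p)$ runs through all line bundles of degree $2g-1+j$ as $M$ varies. So the condition reads:
\begin{quote}
For $0 \le j \le k$ and all $N \in \Pic^{2g-1+j}(C)$, every section of $E \otimes N$ vanishes at every $p \in C$.
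\end{quote}
In other words, these $E \otimes N$ have no nonzero sections; that is, $E$ has no invertible subsheaf of degree $-(2g-1+j)$ for $0 \le j \le k$. The invertible subsheaves of $E$ are the $L(-D)$ with $L$ a line subbundle and $D \ge 0$, so their degrees are precisely the integers not exceeding $m(E)$. Hence the condition is $m(E) < -(2g-1+k)$, which by (\ref{Segre}) is (1).
\end{proof}

\begin{remark}
The description of $\Ker (j^k_x)$ in Lemma \ref{Fibre} is dual to the description of $\Osc^k(S, x; \cL_M)$ by elementary transformations, which is derived from principal parts in \cite[Corollary 3.4]{Hit}. We need only the dimension of this kernel, which is why no duality pairing has to be computed.
\end{remark}

\subsection{Semistability and cohomological stability} \label{SectionStab} For completeness we deduce \cite[Theorems 5.7 and 5.9]{Hit}, applying the theorem to exterior powers as is done there. The bundle $E$ is \textsl{cohomologically stable} if $m(\wedge^n E) < n \mu(E)$ for $1 \le n \le r-1$. Put $t_n := -n\mu(E) - (2g-1)$, and let $P(n,k)$ be the assertion that for each $M \in \Pic^0(C)$, all $k$th osculating spaces of the corresponding model of $\PP(\wedge^n E)$ have dimension $k \binom{r}{n}$.

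\begin{corollary} \label{Stab} \quad
\begin{enumerate}
\item[(a)] If $\mathrm{char}(\K) = 0$ and $\mu(E) < 1-2g$, then $E$ is semistable exactly when $P(n,k)$ holds for $1 \le n \le r-1$ and $0 \le k < t_n$.
\item[(b)] If $\mu(E) \le 1-2g$, then $E$ is cohomologically stable exactly when $P(n,k)$ holds for $1 \le n \le r-1$ and $0 \le k \le t_n$.
\end{enumerate}
Here we assume $g \ge 1$.
\end{corollary}

\begin{proof}
By Theorem \ref{Main}, $P(n,k)$ holds if and only if $k$ is less than the integer $c_n := -m(\wedge^n E) - (2g-1)$. In (b) we have $t_n \ge 0$, so the stated condition is $t_n < c_n$ for each $n$. This is cohomological stability.

In (a) we have $t_n > 0$, so the condition is $t_n \le c_n$; that is, $m(\wedge^n E) \le n \mu(E)$ for each $n$. This implies semistability, since a rank $n$ subbundle of $E$ has its determinant as a line subbundle of $\wedge^n E$. Conversely, in characteristic zero tensor products of semistable bundles are semistable \cite[Theorem 10.2.1]{LeP}. So if $E$ is semistable, the direct summand $\wedge^n E$ of $E^{\otimes n}$ satisfies $m(\wedge^n E) \le n\mu(E)$.
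\end{proof}

\section{An application to general scrolls} \label{SectionGeneral}

The formulas of \S \ref{SectionOsc} can also replace principal parts in \cite[Theorem 6.4]{Hit}. Here we do use Quot schemes, and the dimension count is Hitching's, with the theorem on fibre dimension in place of Kleiman transversality.

Suppose $d < r(1-g)$, and put
\[ n := r(1-g) - d - 1, \qquad k' := \lfloor n/r \rfloor, \qquad e_j := (j+1)r - n - 1 . \]

\begin{theorem} \label{General}
Suppose that no map $E \to K \otimes E$ of rank one is nilpotent. Then a general $M \in \Pic^0(C)$ has these properties.
\begin{enumerate}
\item[(a)] $\dim |\cL_M| = n$.
\item[(b)] $d^k(\cL_M) = kr$ and $\Phi^k(\cL_M) = \emptyset$ for $0 \le k < k'$.
\item[(c)] $d^{k'}(\cL_M) = k'r$, and $\Phi^{k'}(\cL_M)$ is empty or of pure dimension $e_{k'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $-1 \le j \le k'$, let $Q_j$ be the Quot scheme of invertible subsheaves $L \subset E$ of degree $-(2g-1+j)$. Its tangent space at $L$ is $H^0(L^{-1} \otimes (E/L))$. A nonzero map $E/L \to K \otimes L$ would give a rank one map $E \to K \otimes E$ of square zero. So $H^1(L^{-1} \otimes (E/L)) = 0$ by Serre duality, and
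\[ \dim Q_j \ \le \ \chi(L^{-1} \otimes E) - \chi(\cO_C) \ = \ e_j + g - 1 . \]
Therefore the fibre $R_j$ of the morphism
\[ Q_j \times C \ \to \ \Pic^0(C), \qquad (L, p) \ \mapsto \ K \otimes L((j+1)p) \]
over a general $M$ is empty or of dimension at most $e_j$. A point of $R_j$ consists of some $p \in C$ and a nonzero section of $E \otimes KM^{-1}((j+1)p)$ up to scalar.

For $j < k'$ we have $e_j < 0$, so there are no such sections. Taking $j = -1$ gives (a), by Riemann--Roch. Taking $0 \le j < k'$ and writing $F = E^* \otimes M$, we see from (\ref{Test}) that $F(-jp)$ is generated at $p$ for all $p$. Lemma \ref{Fibre} gives (b).

Now take $k = k'$. By (\ref{Rank}), the osculating space has dimension less than $kr$ exactly on $Z := \{ x \in S : \lambda_x = 0 \}$. Given $p$, set $G := F(-kp)$. Sections of $G$ and of $K \otimes G^*(p)$ pair to sections of $K(p)$, and these vanish at $p$ by (\ref{Test}) applied to $\cO_C$. Hence the images of the two evaluation maps at $p$ are orthogonal, and by (\ref{RR}) each is the annihilator of the other. So every $x \in Z \cap S|_p$ is spanned by the value at $p$ of a section of $E \otimes KM^{-1}((k+1)p)$. Thus $Z$ lies in the image of the morphism $(L,p) \mapsto L|_p \in S$, defined on the open subset of $R_k$ where $L|_p \to E|_p$ is nonzero. It follows that $\dim Z \le e_k < r = \dim S$, whence $d^k(\cL_M) = kr$ and $Z = \Phi^k(\cL_M)$.

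Finally, the spaces $H^0(F(-kp))$ have constant dimension $n+1-kr$, so form a subbundle $\cV$ of $\cO_C \otimes H^0(F)$. Taking $k$-jets gives a map $\cV \to K^k \otimes F$, and $Z$ is the zero locus of the induced map $\pi^* \cV \to \pi^* K^k \otimes \cL_M$. So each component of $Z$ has dimension at least $r - (n+1-kr) = e_k$. This gives (c).
\end{proof}

\end{document}
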